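\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\ax}[1]{\mathrm{#1}}
\newcommand{\nec}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\lan}{\mathcal L}
\newcommand{\dom}{\operatorname{dom}}

\title{Finite frames and complexity for\\ Euclidean constructive modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constructive modal cube consists of the fifteen logics obtained from $\lo{CK}$ by adding axioms among $\ax D$, $\ax T$, $\ax B$, $4$, and $5$. Its symmetric members coincide with intuitionistic modal logics, and $\lo{CS4}$ is known to have the finite frame property, but decidability has remained open for the Euclidean logics $\lo{CK5}$, $\lo{CKD5}$, $\lo{CK45}$, and $\lo{CKD45}$. We give birelational semantics for these logics and their Wijesekera variants, and prove that every non-theorem is falsified on a frame of exponential size.

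We also determine their complexity. The constructive versions of $\lo{K5}$ and $\lo{KD5}$ are \textsc{exptime}-complete, while those of $\lo{K45}$ and $\lo{KD45}$ are \textsc{pspace}-complete. All four classical counterparts are co\textsc{np}-complete. A simpler argument gives the \textsc{pspace} bound for the versions of $\lo{K4}$ and $\lo{KD4}$.

These results answer a question recorded by Sato and, together with earlier work, show that the whole constructive cube is decidable.
\end{abstract}

\section{Introduction}

Constructive modal logics add modalities to intuitionistic logic in a way that admits a computational reading. Davies and Pfenning~\cite{DP} used a constructive necessity operator to type staged programs, and Mendler and de Paiva~\cite{MdP} used the basic logic $\lo{CK}$ to reason about contexts. In these logics $\ps$ is independent of $\nec$ and need not distribute over disjunction. This separates them from the \emph{intuitionistic} modal logics based on $\lo{IK}$~\cite{Simpson}. The logic $\lo{WK}$ of Wijesekera~\cite{Wij} lies between the two: it adds to $\lo{CK}$ only the axiom $\neg\ps\bot$.

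Arisaka, Das, and Stra\ss burger~\cite{ADS} studied the fifteen extensions of $\lo{CK}$ by the axioms $\ax D$, $\ax T$, $\ax B$, $4$, and $5$, which form the \emph{constructive modal cube}. Nine of them are known to be decidable. The logics $\lo{CK}$, $\lo{CKD}$, and $\lo{CKT}$ have analytic sequent calculi~\cite{Dalmonte}. Balbiani, Di\'eguez, Fern\'andez-Duque, and McLean~\cite{BDFM} proved the finite frame property for $\lo{CS4}$. Pacheco~\cite{Pacheco} showed that the five logics containing $\ax B$ equal their intuitionistic counterparts, and these are decidable~\cite{Simpson,GS}. The other six are the constructive versions of
\[\lo{K5},\quad\lo{KD5},\quad\lo{K45},\quad\lo{KD45},\quad\lo{K4},\quad\lo{KD4}.\]
They include the constructive version of the standard logic of belief, $\lo{KD45}$. Sato's recent survey \cite[Problem~7.10]{Sato} asks whether the $\lo{CK}$- and $\lo{WK}$-based versions of $\lo{K4}$, $\lo{K5}$, $\lo{K45}$, $\lo{KD4}$, and $\lo{KD45}$ are decidable. The recent decidability results for $\lo{IK4}$~\cite{Piazza,GKMS,FD} concern a different logic, with stronger axioms for $\ps$.

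We settle all six cases, over both $\lo{CK}$ and $\lo{WK}$. The table gives the size of a countermodel for a non-theorem of length $n$, and the complexity of deciding theoremhood.
\begin{center}
\begin{tabular}{lll}
logics & countermodels & complexity\\\hline
$\lo{CK5}$, $\lo{CKD5}$, $\lo{WK5}$, $\lo{WKD5}$ & $2^{O(n^3)}$ & \textsc{exptime}-complete\\
$\lo{CK45}$, $\lo{CKD45}$, $\lo{WK45}$, $\lo{WKD45}$ & $2^{O(n^2)}$ & \textsc{pspace}-complete\\
$\lo{CK4}$, $\lo{CKD4}$, $\lo{WK4}$, $\lo{WKD4}$ & $2^{O(n)}$ & \textsc{pspace}-complete
\end{tabular}
\end{center}
Our main contribution is the first two rows. The third is comparatively routine, and we include it to finish the classification.

Classically, the Euclidean axiom $5$ makes a logic easy. Every normal extension of $\lo{K5}$ has the finite model property~\cite{Nagle}, and every consistent one is co\textsc{np}-complete~\cite{HR}. The reason is that all points at positive distance from the root of a Euclidean frame form a single cluster. Constructive frames have no such shape. Indeed, $\lo{CKD5}$ can define a master modality.

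Two difficulties arise in building finite models. The first is that a diamond carries along the boxes that it meets. For example, $\lo{CK5}$ proves $\ps p\wedge\nec q\to\nec\ps(p\wedge q)$, and hence
\begin{equation}\label{eq:example}
\ps p\wedge\nec q\wedge\nec\nec(p\wedge q\to r)\to\nec\ps r.
\end{equation}
The formula $\ps(p\wedge q)$ explains why $\ps r$ holds at a successor, but it is not a subformula of \eqref{eq:example}. We therefore attach to each set of subformulas a \emph{record} of what its diamonds have accumulated. The second difficulty is that the axiom $\ps\nec p\to\nec p$ requires each modal edge to factor through further worlds, and the new edges must be factored in turn. We stop this regress by choosing a maximal record. The intermediate worlds then all share that record, and serve as witnesses for each other.

Some of our tools are inherited. Pairing theories with extra information about $\ps$ goes back to Wijesekera~\cite{Wij} and Alechina et al.~\cite{AMPR}. Finite models are obtained from such pairs by relativising to a finite set of formulas in~\cite{BDFM}. The selection of maximal points is in the spirit of Fine~\cite{Fine}, and our algorithms use Pratt's elimination method~\cite{Pratt}.

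\paragraph{Structure of paper}\

\smallskip\noindent\underline{Section~\ref{sec:syntax}}: We define the logics and their birelational frames.

\smallskip\noindent\underline{Section~\ref{sec:sound}}: We prove soundness, and check that none of the logics collapses to its intuitionistic counterpart.

\smallskip\noindent\underline{Section~\ref{sec:quasi}}: We reduce the finite frame property to the construction of finite quasimodels.

\smallskip\noindent\underline{Section~\ref{sec:five}}: We prove the finite frame property and the \textsc{exptime} upper bound for the logics with $5$ but without $4$ (Theorem~\ref{thm:five}).

\smallskip\noindent\underline{Section~\ref{sec:four}}: We prove the finite frame property and \textsc{pspace}-completeness for the logics with $4$ (Theorems~\ref{thm:four} and~\ref{thm:pspace}).

\smallskip\noindent\underline{Section~\ref{sec:hard}}: We prove the \textsc{exptime} lower bound (Theorem~\ref{thm:hard}).

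\smallskip\noindent\underline{Section~\ref{sec:end}}: We discuss some further questions.

\section{Syntax and semantics}\label{sec:syntax}

The language $\lan$ is built from countably many propositional variables and $\bot$ using $\wedge$, $\vee$, $\to$, $\nec$, and $\ps$. We abbreviate $\varphi\to\bot$ by $\neg\varphi$, and $\bot\to\bot$ by $\top$. For a set $\Gamma$ of formulas, put
\[\nec\Gamma=\{\nec\psi\mid\psi\in\Gamma\},\qquad \Gamma^\nec=\{\psi\mid\nec\psi\in\Gamma\},\qquad\Gamma^\ps=\{\psi\mid\ps\psi\in\Gamma\}.\]

\subsection{Deductive calculi}

\begin{definition}
The logic $\lo{CK}$ is the least set of formulas that contains the theorems of intuitionistic propositional logic and the axioms
\[\ax K_\nec\colon\ \nec(p\to q)\to(\nec p\to\nec q),\qquad \ax K_\ps\colon\ \nec(p\to q)\to(\ps p\to\ps q),\]
and is closed under substitution, modus ponens, and necessitation.
\end{definition}

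We consider the following further axioms.
\[\begin{array}{rlrl}
\ax N\colon&\neg\ps\bot & \qquad\ax D\colon&\nec p\to\ps p\\
4_\nec\colon&\nec p\to\nec\nec p & 4_\ps\colon&\ps\ps p\to\ps p\\
5_\nec\colon&\ps\nec p\to\nec p & 5_\ps\colon&\ps p\to\nec\ps p
\end{array}\]
As in~\cite{ADS}, $4$ stands for $4_\nec\wedge4_\ps$ and $5$ stands for $5_\nec\wedge5_\ps$.

\begin{definition}
Throughout, $\Lambda$ is one of the twelve logics obtained by adding to $\lo{CK}$ a subset of $\{\ax N,\ax D,4,5\}$ that contains $4$ or $5$, and closing under the rules. We say that $\Lambda$ \emph{has} the chosen axioms. Its name lists them, with $\ax N$ indicated by changing $\lo C$ to $\lo W$. For instance, $\lo{WKD5}=\lo{CK}+\ax N+\ax D+5$.
\end{definition}

We write $\Gamma\vdash\psi$ if $\bigwedge\Gamma'\to\psi\in\Lambda$ for some finite $\Gamma'\subseteq\Gamma$. Necessitation, $\ax K_\nec$, and $\ax K_\ps$ give the familiar rules
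\begin{equation}\label{eq:rules}
\Gamma\vdash\chi\ \Longrightarrow\ \nec\Gamma\vdash\nec\chi,\qquad\qquad
\Gamma,\psi\vdash\chi\ \Longrightarrow\ \nec\Gamma,\ps\psi\vdash\ps\chi.
\end{equation}

\subsection{Semantics}

We use birelational frames with fallible worlds, following~\cite{MdP,Dalmonte}.

\begin{definition}
A \textbf{frame} is a tuple $(W,W^\bot,\peq,R)$, where $\peq$ is a preorder on $W$ and $R\subseteq W\times W$. The set $W^\bot\subseteq W$ of \textbf{fallible} worlds is closed under $\peq$ and $R$, and each of its elements has an $R$-successor. We put
\[R(w)=\{v\mid w\mathrel Rv\},\qquad\nu(w)=\{R(u)\mid w\peq u\},\qquad\rho(w)=\textstyle\bigcup\nu(w).\]
A \textbf{model} is a frame with a valuation $V$ such that each $V(p)$ is $\peq$-upward closed and includes $W^\bot$. Satisfaction has the usual clauses for variables, $\wedge$, and $\vee$, together with:
\begin{itemize}
\item $w\models\bot$ if $w\in W^\bot$;
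\item $w\models\psi\to\chi$ if every $u\succcurlyeq w$ that satisfies $\psi$ satisfies $\chi$;
\item $w\models\nec\psi$ if every element of $\rho(w)$ satisfies $\psi$;
\item $w\models\ps\psi$ if every $S\in\nu(w)$ has an element that satisfies $\psi$.
\end{itemize}
A formula is \textbf{valid} on a frame if it holds at all worlds under all valuations.
\end{definition}

By induction on formulas, satisfaction persists along $\peq$, and fallible worlds satisfy every formula. The next definition applies to any function $\nu$ that assigns families of sets of points to points, always with $\rho(w)=\bigcup\nu(w)$.

\begin{definition}\label{def:conditions}
The function $\nu$ is \textbf{transitive} if, for every $w$:
\begin{itemize}
\item[$(4_\nec)$] if $v\in\rho(w)$, then $\rho(v)\subseteq\rho(w)$;
\item[$(4_\ps)$] for each $S\in\nu(w)$ there is $S'\in\nu(w)$ such that, for every $u\in S'$, some member of $\nu(u)$ is included in $S$.
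\end{itemize}
It is \textbf{Euclidean} if, for every $w$ and every $v\in\rho(w)$:
\begin{itemize}
\item[$(5_\nec)$] there is $S\in\nu(w)$ such that $v\in\rho(u)$ for all $u\in S$;
\item[$(5_\ps)$] each member of $\nu(v)$ includes a member of $\nu(w)$.
\end{itemize}
A \textbf{$\Lambda$ frame} is a frame such that $W^\bot=\varnothing$ if $\Lambda$ has $\ax N$, $R$ is serial if $\Lambda$ has $\ax D$, $\nu$ is transitive if $\Lambda$ has $4$, and $\nu$ is Euclidean if $\Lambda$ has $5$.
\end{definition}

These are first-order conditions on frames. When $\peq$ is the identity, they reduce to the classical conditions on $R$.

\subsubsection*{History of the logics}
The extensions of $\lo{CK}$ above all appear in~\cite{ADS}, where cut elimination in nested sequents is proved for several of them, including $\lo{CK45}$ and $\lo{CKD45}$. Neighbourhood readings of the constructive diamond are developed in~\cite{Kojima}. Frame semantics for logics between $\lo{CK}$ and $\lo{IK}$ is studied in~\cite{GSC}, and a different semantics for $\lo{CK4}$ is studied in~\cite{AFP}. We do not use any earlier completeness theorem.

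\section{Soundness}\label{sec:sound}

\begin{proposition}[soundness]\label{prop:sound}
Every formula of $\Lambda$ is valid on every $\Lambda$ frame.
\end{proposition}

\begin{proof}
The axioms and rules of $\lo{CK}$ are routine. If $W^\bot=\varnothing$, then no world satisfies $\ps\bot$. If $R$ is serial, then all members of $\nu(w)$ are nonempty, which gives $\ax D$. Axiom $4_\nec$ is immediate from $(4_\nec)$.

For $4_\ps$, let $w\models\ps\ps p$ and $S\in\nu(w)$. The set $S'$ given by $(4_\ps)$ contains some $u\models\ps p$. A member of $\nu(u)$ is included in $S$, so $S$ meets $V(p)$.

For $5_\nec$, let $w\models\ps\nec p$ and $v\in\rho(w)$. The set $S$ given by $(5_\nec)$ contains some $u\models\nec p$. Since $v\in\rho(u)$, we have $v\models p$.

For $5_\ps$, let $w\models\ps p$ and $v\in\rho(w)$. Each member of $\nu(v)$ includes a member of $\nu(w)$, and so meets $V(p)$.
\end{proof}

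The logic $\lo{IK}$ is obtained from $\lo{WK}$ by adding
\[\ax{DP}\colon\ \ps(p\vee q)\to\ps p\vee\ps q,\qquad\ax{FS}\colon\ (\ps p\to\nec q)\to\nec(p\to q).\]
Both formulas follow from $\ax B$~\cite{ADS,Pacheco}, but neither belongs to any of our logics. To see this, take four infallible worlds $w,w',a,b$. Let $\peq$ be the equivalence relation whose only nontrivial class is $\{w,w'\}$, and let $R=\{(w,a),(w',b),(a,a),(b,b)\}$. Then $\nu(w)=\nu(w')=\{\{a\},\{b\}\}$, $\nu(a)=\{\{a\}\}$, and $\nu(b)=\{\{b\}\}$, so this is a $\lo{WKD45}$ frame. With $V(p)=\{a\}$ and $V(q)=\{b\}$, both $\ax{DP}$ and $\ax{FS}$ fail at $w$.

\section{Prime theories and quasimodels}\label{sec:quasi}

This section contains the parts of the argument that are common to all twelve logics.

\subsection{Prime theories}

A \textbf{prime theory} is a set of formulas that is closed under $\vdash$ and contains a disjunct of each disjunction that it contains. Let $P$ be the set of prime theories. We count the improper theory $\lan$ as a member of $P$ exactly when $\Lambda$ does not have $\ax N$. Write $\Phi\lhd\Psi$ if $\Phi^\nec\subseteq\Psi$.

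We use the standard Lindenbaum lemma: if $\Delta\neq\varnothing$ and $\Gamma$ proves no nonempty finite disjunction of members of $\Delta$, then $\Gamma$ extends to a prime theory disjoint from $\Delta$. This theory is proper, so it belongs to $P$.

\begin{lemma}\label{lem:witness}
Let $\Phi\in P$.
\begin{enumerate}
\item[(a)] If $\psi\to\chi\notin\Phi$, there is $\Psi\in P$ with $\Phi\cup\{\psi\}\subseteq\Psi$ and $\chi\notin\Psi$.
\item[(b)] If $\nec\chi\notin\Phi$, there is $\Psi\in P$ with $\Phi\lhd\Psi$ and $\chi\notin\Psi$.
\item[(c)] If $\ps\psi\in\Phi$ and $\ps\chi\notin\Phi$, there is $\Psi\in P$ with $\Phi\lhd\Psi$, $\psi\in\Psi$, and $\chi\notin\Psi$.
\item[(d)] If $\Lambda$ has $5$, $\ps\psi\in\Phi$, and $\Phi\lhd\Psi\in P$, then $\ps\psi\in\Psi$, and there is $\Theta\in P$ with $\psi\in\Theta$ and $\Phi\lhd\Theta\lhd\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), (b), and (c), the hypotheses give $\Phi,\psi\nvdash\chi$, $\Phi^\nec\nvdash\chi$, and $\Phi^\nec,\psi\nvdash\chi$, respectively, the last two by \eqref{eq:rules}. Now apply the Lindenbaum lemma.

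In (d), we have $\ps\psi\in\Psi$ by $5_\ps$. If $\Psi=\lan$, take $\Theta=\lan$. Otherwise let $\Delta=\{\nec\chi\mid\chi\notin\Psi\}$. Suppose that $\Phi^\nec,\psi\vdash\nec\chi_1\vee\dots\vee\nec\chi_k$, where $k\geq1$ and each $\chi_i\notin\Psi$. Put $\chi=\bigvee_i\chi_i$, so that $\chi\notin\Psi$ by primeness. Then $\Phi^\nec,\psi\vdash\nec\chi$, so $\ps\nec\chi\in\Phi$ by \eqref{eq:rules}. By $5_\nec$ we get $\nec\chi\in\Phi$, and hence $\chi\in\Psi$, a contradiction. Thus $\Phi^\nec\cup\{\psi\}$ extends to some $\Theta\in P$ disjoint from $\Delta$. Disjointness says exactly that $\Theta\lhd\Psi$.
\end{proof}

\subsection{Quasimodels}

Fix a formula $\varphi$. Let $\Sigma$ be the set of subformulas of $\varphi$, $\nec\bot$, $\ps\bot$, and $\ps\top$, and put $n=|\Sigma|$. Note that $n\leq|\varphi|+5$ and $|\Sigma^\ps|<n$.

\begin{definition}
A \textbf{type} is a set $t\subseteq\Sigma$ with the following properties.
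\begin{enumerate}
\item A conjunction from $\Sigma$ is in $t$ if and only if both conjuncts are. A disjunction from $\Sigma$ is in $t$ if and only if some disjunct is.
\item For $\psi\to\chi\in\Sigma$: if $\psi$ and $\psi\to\chi$ are in $t$, then so is $\chi$; and if $\chi$ is in $t$, then so is $\psi\to\chi$.
\item If $\bot\in t$, then $t=\Sigma$.
\item If $\Lambda$ has $\ax D$, then $\ps\top\in t$. If $\Lambda$ has $\ax N$, then $\ps\bot\notin t$.
\end{enumerate}
\end{definition}

For each $\Phi\in P$, the set $\Phi\cap\Sigma$ is a type.

\begin{definition}
A \textbf{quasimodel} is a finite preordered set $(X,\leq)$ in which each $x$ carries a type $t_x$ and a nonempty family $\nu(x)$ of subsets of $X$, subject to the following conditions.
\begin{enumerate}
\item[(Q1)] If $x\leq y$, then $t_x\subseteq t_y$ and $\nu(y)\subseteq\nu(x)$.
\item[(Q2)] If $\psi\to\chi\in\Sigma\setminus t_x$, there is $y\geq x$ with $\psi\in t_y$ and $\chi\notin t_y$.
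\item[(Q3)] For $\nec\psi\in\Sigma$, we have $\nec\psi\in t_x$ if and only if $\psi\in t_y$ for all $y\in\rho(x)$.
\item[(Q4)] For $\ps\psi\in\Sigma$, we have $\ps\psi\in t_x$ if and only if each $S\in\nu(x)$ contains some $y$ with $\psi\in t_y$.
\item[(Q5)] The function $\nu$ is transitive if $\Lambda$ has $4$, and Euclidean if $\Lambda$ has $5$.
\end{enumerate}
\end{definition}

\begin{lemma}[truth lemma]\label{lem:truth}
Given a quasimodel, there is a model on a $\Lambda$ frame with domain $W=\{(x,S)\mid x\in X,\ S\in\nu(x)\}$ such that, for all $\psi\in\Sigma$,
\[(x,S)\models\psi\iff\psi\in t_x.\]
\end{lemma}

\begin{proof}
Put $(x,S)\peq(y,S')$ if $x\leq y$, and $(x,S)\mathrel R(y,S')$ if $y\in S$. Let $W^\bot=\{(x,S)\mid\bot\in t_x\}$ and $V(p)=W^\bot\cup\{(x,S)\mid p\in t_x\}$. If $\bot\in t_x$, then $t_x$ contains $\nec\bot$ and $\ps\bot$. So (Q1), (Q3), and (Q4) show that we have defined a model.

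The projection $\pi\colon W\to X$ is onto, because each $\nu(x)$ is nonempty. By (Q1), the function $\nu$ of the frame is given by
\begin{equation}\label{eq:lift}
\nu((x,S))=\{\pi^{-1}(S')\mid S'\in\nu(x)\}.
\end{equation}
Thus the four conditions of Definition~\ref{def:conditions} pass from the quasimodel to the frame. If $\Lambda$ has $\ax D$, then $R$ is serial by (Q4) for $\ps\top$. If $\Lambda$ has $\ax N$, then no type contains $\bot$.

The equivalence follows by induction on $\psi$. For implications, use (Q1), (Q2), and the definition of a type. For modalities, use \eqref{eq:lift}, (Q3), and (Q4). The remaining cases are immediate.
\end{proof}

\subsection{Elimination}

Each construction below specifies a finite set $X_0$ of \textbf{states}. Every state carries a type and finitely many \textbf{demands}. A demand is a condition on sets $X\subseteq X_0$ that is monotone: if it is met in $X$, it is met in every superset of $X$. A set $X$ is \textbf{closed} if all demands of its members are met in $X$. Put
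\[X_{k+1}=\{x\in X_0\mid\text{all demands of $x$ are met in }X_k\}.\]
By monotonicity this sequence decreases, and its limit $X_*$ is the greatest closed set.

\begin{proposition}\label{prop:criterion}
Suppose that some closed set contains a state of type $\Phi\cap\Sigma$ for each $\Phi\in P$, and that $X_*$, with its given types, can be made into a quasimodel. Then the following are equivalent:
\begin{enumerate}
\item $\varphi\in\Lambda$;
\item $\varphi$ is valid on the finite $\Lambda$ frame obtained from $X_*$ by Lemma~\ref{lem:truth};
\item $\varphi\in t_x$ for every $x\in X_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:sound} shows that (1) implies (2), and Lemma~\ref{lem:truth} shows that (2) implies (3). If $\varphi\notin\Lambda$, then some $\Phi\in P$ omits $\varphi$, and $X_*$ contains a state of type $\Phi\cap\Sigma$.
\end{proof}

\section{The finite frame property for $\lo{CK5}$ and its variants}\label{sec:five}

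In this section $\Lambda$ has $5$ but not $4$.

\subsection{Records}

\begin{definition}
A \textbf{record} is a function $g$ from a subset of $\Sigma^\ps$ to the power set of $\Sigma$. We write $g\sqsubseteq h$ if $\dom g\subseteq\dom h$ and $g(\psi)\subseteq h(\psi)$ for all $\psi\in\dom g$.

A \textbf{state} is a pair $x=(t_x,g_x)$ of a type and a record such that $\dom g_x=t_x^\ps$ and
\begin{equation}\label{eq:state}
\{\psi\}\cup t_x^\nec\subseteq g_x(\psi)\qquad\text{for all }\psi\in\dom g_x.
\end{equation}
We put $x\leq y$ if $t_x\subseteq t_y$ and $g_x\sqsubseteq g_y$. A theory $\Phi\in P$ \textbf{realises} $x$ if $t_x=\Phi\cap\Sigma$ and $\ps\bigwedge g_x(\psi)\in\Phi$ for all $\psi\in\dom g_x$.
\end{definition}

A theory may realise several states, since a record keeps only one conjunction for each diamond. This is why there are just $2^{O(n^2)}$ records and states.

\begin{lemma}\label{lem:update}
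Every $\Psi\in P$ realises some state. Moreover, if $\Phi$ realises $x$ and either $\Phi\subseteq\Psi$ or $\Phi\lhd\Psi$, then $\Psi$ realises a state $y$ with $g_x\sqsubseteq g_y$.
\end{lemma}

\begin{proof}
Let $g$ be the empty record for the first claim, and $g_x$ for the second. In either case $\ps\bigwedge g(\psi)\in\Psi$ for all $\psi\in\dom g$; when $\Phi\lhd\Psi$, this is by Lemma~\ref{lem:witness}(d). Put $t_y=\Psi\cap\Sigma$. Since $\psi\in g(\psi)$ for $\psi\in\dom g$, we have $\dom g\subseteq t_y^\ps$. For $\psi\in t_y^\ps$, define
\[g_y(\psi)=g(\psi)\cup\{\psi\}\cup t_y^\nec,\]
where $g(\psi)$ is read as $\varnothing$ outside $\dom g$. Then $y$ is a state and $g\sqsubseteq g_y$. Finally, $\Psi$ contains $\ps\bigwedge(g(\psi)\cup\{\psi\})$ and includes $\nec(t_y^\nec)$, so $\ps\bigwedge g_y(\psi)\in\Psi$ by \eqref{eq:rules}.
\end{proof}

The next definition describes the intermediate worlds required by $5_\nec$. The essential point is that they all have the same record.

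\begin{definition}\label{def:support}
Let $X$ be a set of states. A record $h$ \textbf{supports} a state $y$ in $X$ if $h\sqsubseteq g_y$ and, for every $\psi\in\dom h$, there is $c_\psi\in X$ with
\[g_{c_\psi}=h,\qquad h(\psi)\subseteq t_{c_\psi},\qquad t_{c_\psi}^\nec\subseteq t_y.\]
We write $x\leadsto_Xy$ if $y\in X$, $t_x^\nec\subseteq t_y$, and some $h\sqsupseteq g_x$ supports $y$ in $X$.
\end{definition}

A state $x$ has the following demands on a set $X$.
\begin{enumerate}
\item[(E1)] For each $\psi\to\chi\in\Sigma\setminus t_x$, there is $y\in X$ with $x\leq y$, $\psi\in t_y$, and $\chi\notin t_y$.
\item[(E2)] For each $\nec\chi\in\Sigma\setminus t_x$, there is $y$ with $x\leadsto_Xy$ and $\chi\notin t_y$.
\item[(E3)] For each $\psi\in\dom g_x$ and each $\ps\chi\in\Sigma\setminus t_x$, there is $y$ with $x\leadsto_Xy$, $g_x(\psi)\subseteq t_y$, and $\chi\notin t_y$.
\end{enumerate}
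They are monotone in $X$. Let $X_{\mathrm c}$ be the set of states realised by members of $P$.

\begin{lemma}\label{lem:key}
If $\Phi$ realises $x$ and $\Phi\lhd\Psi\in P$, then $\Psi$ realises a state $y$ with $x\leadsto_{X_{\mathrm c}}y$.
\end{lemma}

\begin{proof}
Call $(\Phi',x')$ a \emph{candidate} if $\Phi'$ realises $x'$, $g_x\sqsubseteq g_{x'}$, and $\Phi'\lhd\Psi$. The pair $(\Phi,x)$ is a candidate. As there are finitely many records, we may choose a candidate $(\Phi',x')$ whose record $h=g_{x'}$ is $\sqsubseteq$-maximal among those of candidates. By Lemma~\ref{lem:update}, $\Psi$ realises a state $y$ with $h\sqsubseteq g_y$. We have $t_x^\nec\subseteq t_y$ because $\Phi\lhd\Psi$. It remains to find the states $c_\psi$.

Let $\psi\in\dom h$. Then $\ps\bigwedge h(\psi)\in\Phi'$, so Lemma~\ref{lem:witness}(d) gives $\Theta\in P$ with $h(\psi)\subseteq\Theta$ and $\Phi'\lhd\Theta\lhd\Psi$. By Lemma~\ref{lem:update}, $\Theta$ realises a state $c_\psi$ with $h\sqsubseteq g_{c_\psi}$. Now $(\Theta,c_\psi)$ is again a candidate, so $g_{c_\psi}=h$ by maximality. Also $h(\psi)\subseteq\Theta\cap\Sigma=t_{c_\psi}$, and $t_{c_\psi}^\nec\subseteq t_y$ because $\Theta\lhd\Psi$.
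\end{proof}

\begin{lemma}\label{lem:closed5}
The set $X_{\mathrm c}$ is closed, and contains a state of type $\Phi\cap\Sigma$ for each $\Phi\in P$.
\end{lemma}

\begin{proof}
The second claim is part of Lemma~\ref{lem:update}. For the first, let $\Phi$ realise $x$. Demand (E1) is met by Lemmas~\ref{lem:witness}(a) and~\ref{lem:update}, and (E2) by Lemmas~\ref{lem:witness}(b) and~\ref{lem:key}. For (E3), apply Lemma~\ref{lem:witness}(c) to $\ps\bigwedge g_x(\psi)\in\Phi$ and $\ps\chi\notin\Phi$, and then apply Lemma~\ref{lem:key}.
\end{proof}

\subsection{The quasimodel}

From now on, $\leadsto$ means $\leadsto_{X_*}$. For $x\in X_*$, let $\nu(x)$ consist of all sets $S\subseteq\{y\mid x\leadsto y\}$ such that $|S|\leq n$ and
\[\text{for each }\psi\in\dom g_x\text{ there is }y\in S\text{ with }g_x(\psi)\subseteq t_y.\]

\begin{lemma}\label{lem:quasi5}
With $\leq$ and $\nu$, the set $X_*$ is a quasimodel.
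\end{lemma}

\begin{proof}
We first show that each $\nu(x)$ has a member with fewer than $n$ elements. If $\ps\bot\notin t_x$, use (E3) with $\chi=\bot$ to choose one state for each $\psi\in\dom g_x$. If $\ps\bot\in t_x$, then $\Lambda$ does not have $\ax N$, so $\lan\in P$. This theory realises the state $f$ with $t_f=\Sigma$ and $g_f(\psi)=\Sigma$ for all $\psi\in\Sigma^\ps$. Hence $f\in X_{\mathrm c}\subseteq X_*$. The record $g_f$ supports $f$, with every $c_\psi$ equal to $f$. So $x\leadsto f$ and $\{f\}\in\nu(x)$.

Any $y$ with $x\leadsto y$ can be added to this small member of $\nu(x)$. Therefore
\[\rho(x)=\{y\mid x\leadsto y\}.\]

\smallskip\noindent\textsc{Conditions} (Q1)--(Q4). If $x\leq x'$ and $x'\leadsto y$, then $x\leadsto y$ with the same supporting record. Together with $g_x\sqsubseteq g_{x'}$, this gives $\nu(x')\subseteq\nu(x)$, proving (Q1). Condition (Q2) is (E1). Condition (Q3) follows from the definition of $\leadsto$ and from (E2). The left-to-right direction of (Q4) holds because $\psi\in g_x(\psi)$. Conversely, if $\ps\chi\in\Sigma\setminus t_x$, choose a state as in (E3) for each $\psi\in\dom g_x$. These states form a member of $\nu(x)$, and none of their types contains $\chi$.

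\smallskip\noindent\textsc{Condition} $(5_\ps)$. Let $x\leadsto y$ and $S\in\nu(y)$, and note that $g_x\sqsubseteq g_y$. For each $\psi\in\dom g_x$, choose $z_\psi\in S$ with $g_y(\psi)\subseteq t_{z_\psi}$. By \eqref{eq:state},
\[t_x^\nec\subseteq g_x(\psi)\subseteq g_y(\psi)\subseteq t_{z_\psi}.\]
Since $y\leadsto z_\psi$, the state $z_\psi$ is supported by some $h\sqsupseteq g_y\sqsupseteq g_x$. Hence $x\leadsto z_\psi$. So $\{z_\psi\mid\psi\in\dom g_x\}$ is a subset of $S$ that belongs to $\nu(x)$.

\smallskip\noindent\textsc{Condition} $(5_\nec)$. Let $x\leadsto y$, with $h\sqsupseteq g_x$ and $(c_\psi)_{\psi\in\dom h}$ as in Definition~\ref{def:support}. For all $\psi,\psi'\in\dom h$, applying \eqref{eq:state} to $c_{\psi'}$ gives
\[t_{c_{\psi'}}^\nec\subseteq g_{c_{\psi'}}(\psi)=h(\psi)\subseteq t_{c_\psi}.\]
Thus $h$ supports each $c_\psi$, by means of the same family of states. For $\psi\in\dom g_x$ we also have $t_x^\nec\subseteq g_x(\psi)\subseteq h(\psi)\subseteq t_{c_\psi}$, and so $x\leadsto c_\psi$. It follows that $S=\{c_\psi\mid\psi\in\dom g_x\}$ belongs to $\nu(x)$. Finally, $t_{c_\psi}^\nec\subseteq t_y$ and the record $g_{c_\psi}=h$ supports $y$. Hence $y\in\rho(c_\psi)$ for every $c_\psi\in S$.
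\end{proof}

\begin{theorem}[finite frame property with $5$]\label{thm:five}
Let $\Lambda$ be $\lo{CK5}$, $\lo{CKD5}$, $\lo{WK5}$, or $\lo{WKD5}$. Then $\varphi\in\Lambda$ if and only if $\varphi$ is valid on all $\Lambda$ frames. If $\varphi\notin\Lambda$, then $\varphi$ is falsified on a $\Lambda$ frame with $2^{O(|\varphi|^3)}$ worlds. Membership in $\Lambda$ is decidable in time $2^{O(|\varphi|^2)}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:closed5} and~\ref{lem:quasi5}, Proposition~\ref{prop:criterion} applies. There are $2^{O(n^2)}$ states, and each member of $\nu(x)$ has at most $n$ elements, so the frame has $2^{O(n^3)}$ worlds.

To decide $\varphi$, compute $X_*$ and test whether all of its types contain $\varphi$. There are at most $|X_0|$ rounds of elimination. In each round, the relation $\leadsto_{X_k}$ and all demands are evaluated by searching through states and records, with each $c_\psi$ sought separately. This takes time $2^{O(n^2)}$.
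\end{proof}

\section{The finite frame property for the transitive logics}\label{sec:four}

In this section $\Lambda$ has $4$. Boxes now persist along $\lhd$, so records are not needed. The states are the types, ordered by inclusion, and $X_{\mathrm c}=\{\Phi\cap\Sigma\mid\Phi\in P\}$.

For a type $t$, let $m(t)$ consist of the formulas of $t$ of the form $\nec\psi$ and, if $\Lambda$ has $5$, also those of the form $\ps\psi$. For $m\subseteq\Sigma$, put $m^+=m\cup m^\nec$. Axiom $4_\nec$, together with $5_\ps$ when it is present, gives
\begin{equation}\label{eq:persist}
\Phi\lhd\Psi\ \Longrightarrow\ m(\Phi\cap\Sigma)^+\subseteq\Psi.
\end{equation}
In both constructions below, a type $t$ has the following \emph{implication demands}.
\begin{enumerate}
\item[(I)] For each $\psi\to\chi\in\Sigma\setminus t$ with $\psi\notin t$, there is $s\in X$ with $t\cup\{\psi\}\subseteq s$ and $\chi\notin s$.
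\end{enumerate}
These are met in $X_{\mathrm c}$ for $t\in X_{\mathrm c}$, by Lemma~\ref{lem:witness}(a). They also ensure (Q2) for $X_*$, since in the omitted case $\psi\in t$ the type $t$ is its own witness.

\subsection{The logics with $4$ and $5$}

Suppose that $\Lambda$ has both axioms. Let $m$ range over sets of formulas from $\Sigma$ whose main connective is a modality.

\begin{definition}
The set $m$ is \textbf{stable} in $X$ if for every $\psi\in m^\ps$ there is $c_\psi\in X$ with $m(c_\psi)=m$ and $m^+\cup\{\psi\}\subseteq c_\psi$.
\end{definition}

A type $t$ has the following \emph{modal demands}.
\begin{enumerate}
\item[(M1)] For each $\nec\chi\in\Sigma\setminus t$, there are $m\supseteq m(t)$ stable in $X$ and $s\in X$ with $m^+\subseteq s$ and $\chi\notin s$.
\item[(M2)] For each $\ps\chi\in\Sigma\setminus t$, there is $m\supseteq m(t)$ stable in $X$ such that, for every $\psi\in m^\ps$, some $s_\psi\in X$ has $m^+\cup\{\psi\}\subseteq s_\psi$ and $\chi\notin s_\psi$.
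\end{enumerate}

\begin{lemma}\label{lem:closed45}
The set $X_{\mathrm c}$ is closed.
\end{lemma}

\begin{proof}
Let $t=\Phi\cap\Sigma$, and let $\mu\in\Sigma\setminus t$ be $\nec\chi$ or $\ps\chi$. Among the $\Phi'\in P$ with $\mu\notin\Phi'$ and $m(t)\subseteq m(\Phi'\cap\Sigma)$, choose one for which $m=m(\Phi'\cap\Sigma)$ is maximal.

The formula $\ps\mu\to\mu$ is an instance of $5_\nec$ or of $4_\ps$, so $\ps\mu\notin\Phi'$. For $\psi\in m^\ps$, Lemma~\ref{lem:witness}(c) therefore gives $\Theta\in P$ with $\Phi'\lhd\Theta$, $\psi\in\Theta$, and $\mu\notin\Theta$. By \eqref{eq:persist} we have $m^+\subseteq\Theta$, and then $m(\Theta\cap\Sigma)=m$ by maximality. Thus $m$ is stable in $X_{\mathrm c}$.

The type $s$ in (M1), or the types $s_\psi$ in (M2), now come from Lemma~\ref{lem:witness}(b) or (c) applied to $\Phi'$, together with \eqref{eq:persist}.
\end{proof}

Call $S\subseteq X_*$ an \textbf{$m$-set} if $|S|\leq n$, every member of $S$ includes $m^+$, and each $\psi\in m^\ps$ belongs to some member of $S$. Let $\nu(t)$ consist of all $m$-sets, for all $m\supseteq m(t)$ that are stable in $X_*$.

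\begin{lemma}\label{lem:quasi45}
With $\subseteq$ and $\nu$, the set $X_*$ is a quasimodel.
\end{lemma}

\begin{proof}
If $\ps\bot\notin t$, then $\nu(t)\neq\varnothing$ by (M2). Otherwise $\Lambda$ does not have $\ax N$, so $\Sigma\in X_{\mathrm c}\subseteq X_*$. In that case $m(\Sigma)$ is stable and $\{\Sigma\}\in\nu(t)$.

By definition, $m(t)\subseteq m(s)$ implies $\nu(s)\subseteq\nu(t)$. This gives (Q1). It also gives $(4_\nec)$ and $(5_\ps)$, since $s\in\rho(t)$ implies $m(t)\subseteq m(s)$.

For stable $m$, fix types $c_\psi$ witnessing stability, and put $C_m=\{c_\psi\mid\psi\in m^\ps\}$. This is an $m$-set with fewer than $n$ elements. The left-to-right directions of (Q3) and (Q4) are immediate from the definition of an $m$-set. For their converses, use the $m$-set $C_m\cup\{s\}$ supplied by (M1) and the $m$-set $\{s_\psi\mid\psi\in m^\ps\}$ supplied by (M2).

Finally, let $S\in\nu(t)$ be an $m$-set, where $m\supseteq m(t)$ is stable. Then $C_m\in\nu(t)$. Each $c\in C_m$ has $m(c)=m$, and so $S\in\nu(c)$. Thus $C_m$ witnesses $(4_\ps)$ for $S$, and it witnesses $(5_\nec)$ for every element of $S$.
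\end{proof}

\subsection{The logics with $4$ alone}

Suppose now that $\Lambda$ does not have $5$. The modal demands of $t$ are the following.
\begin{enumerate}
\item[(M1$'$)] For each $\nec\chi\in\Sigma\setminus t$, there is $s\in X$ with $m(t)^+\subseteq s$ and $\chi\notin s$.
\item[(M2$'$)] For each $\psi\in t^\ps$, each $\ps\chi\in\Sigma\setminus t$, and each $\xi\in\{\chi,\ps\chi\}$, there is $s\in X$ with $m(t)^+\cup\{\psi\}\subseteq s$ and $\xi\notin s$.
\end{enumerate}
For $s\in X_*$, put
\[S(s)=\{u\in X_*\mid m(s)^+\subseteq u\},\qquad S(s,\xi)=\{u\in S(s)\mid\xi\notin u\}.\]
Let $\nu(t)$ consist of the sets $S(s)$ and $S(s,\xi)$, where $t\subseteq s\in X_*$, $\ps\chi\in\Sigma\setminus s$, and $\xi\in\{\chi,\ps\chi\}$.

\begin{lemma}\label{lem:quasi4}
The set $X_{\mathrm c}$ is closed, and with $\subseteq$ and $\nu$ the set $X_*$ is a quasimodel.
\end{lemma}

\begin{proof}
If $\ps\chi\notin\Phi$, then $\ps\ps\chi\notin\Phi$ by $4_\ps$. So closure follows from Lemma~\ref{lem:witness}(b), (c) and \eqref{eq:persist}.

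Condition (Q1) is built into the definition. We have $S(t)\in\nu(t)$ and $\rho(t)=S(t)$, which with (M1$'$) gives (Q3). For (Q4), let $\ps\psi\in t\subseteq s$. By (M2$'$), each $S(s,\xi)$ as above has a member containing $\psi$. So does $S(s)$: it includes $S(s,\bot)$ if $\ps\bot\notin s$, and otherwise it contains $\Sigma$, as $\Sigma\in X_{\mathrm c}$ in that case. Conversely, if $\ps\chi\in\Sigma\setminus t$, then $S(t,\chi)\in\nu(t)$ and none of its members contains $\chi$.

If $u\in S(s)$, then $m(s)\subseteq m(u)$, so $S(u)\subseteq S(s)$. This proves $(4_\nec)$, and also $(4_\ps)$ for $S=S(s)$, taking $S'=S$. For $S=S(s,\xi)$ with $\ps\chi\in\Sigma\setminus s$ and $\xi\in\{\chi,\ps\chi\}$, take $S'=S(s,\ps\chi)$. Every $u\in S'$ omits $\ps\chi$, so $S(u,\xi)$ belongs to $\nu(u)$, and it is included in $S$.
\end{proof}

\begin{theorem}[finite frame property with $4$]\label{thm:four}
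Suppose that $\Lambda$ has $4$. Then $\varphi\in\Lambda$ if and only if $\varphi$ is valid on all $\Lambda$ frames. If $\varphi\notin\Lambda$, then $\varphi$ is falsified on a $\Lambda$ frame with $2^{O(|\varphi|^2)}$ worlds, and with $2^{O(|\varphi|)}$ worlds if $\Lambda$ does not have $5$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:criterion} applies, by Lemmas~\ref{lem:closed45}--\ref{lem:quasi4}. There are at most $2^n$ types. Each $\nu(t)$ has at most $(2^n+1)^n$ members in the first construction, and at most $(2n+1)2^n$ in the second.
\end{proof}

\subsection{Polynomial space}

In both constructions, a demand of $t$ is met in $X$ exactly when $X$ contains a list of at most $2n$ types, the \emph{witnesses}, satisfying a condition that can be checked in polynomial time. For (M1) and (M2) the list includes the types $c_\psi$, and the set $m$ is supplied along with it. Inspection of the demands shows the following.
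\begin{enumerate}
\item[(i)] Every witness $s$ for a demand of $t$ satisfies $m(t)\subseteq m(s)$.
\item[(ii)] The witness for an implication demand of $t$ properly includes $t$.
\item[(iii)] As a condition on $X$, a modal demand of $t$ is determined by $m(t)$ and at most two formulas of $\Sigma$. At most $2n^2$ such conditions arise from each value of $m(t)$.
\end{enumerate}

\begin{lemma}\label{lem:rounds}
We have $X_*=X_K$, where $K=(n+1)(2n^2(n+1)+1)$.
\end{lemma}

\begin{proof}
Suppose that $t_k\in X_k\setminus X_{k+1}$ with $k\geq1$. Some demand $\delta_k$ of $t_k$ is not met in $X_k$, although it is met in $X_{k-1}$. So a list of witnesses for $\delta_k$ in $X_{k-1}$ contains a type $t_{k-1}\in X_{k-1}\setminus X_k$. Continuing, we obtain types $t_k,\dots,t_0$ and demands $\delta_k,\dots,\delta_1$, where $\delta_i$ is met in $X_{i-1}$ but not in $X_i$. By monotonicity, the $\delta_i$ are pairwise distinct conditions.

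By (i), the sets $m(t_k)\subseteq\dots\subseteq m(t_0)$ take at most $n+1$ values. By (iii), at most $2n^2(n+1)$ of the $\delta_i$ are modal. By (ii), at most $n$ consecutive $\delta_i$ are implication demands. Hence $k<K$.
\end{proof}

\begin{theorem}[complexity with $4$]\label{thm:pspace}
If $\Lambda$ has $4$, then $\Lambda$ is \textsc{pspace}-complete.
\end{theorem}

\begin{proof}
An alternating machine can test whether $t\in X_{k+1}$ as follows. It universally chooses a demand of $t$, guesses and checks a list of witnesses, universally chooses one of them, and recursively tests whether that witness belongs to $X_k$. Every type belongs to $X_0$. By Lemma~\ref{lem:rounds}, this decides membership in $X_*$ in alternating polynomial time, and hence in polynomial space~\cite{CKS}. By Proposition~\ref{prop:criterion}, it suffices to run this test on every type that omits $\varphi$.

For hardness, erasing all modalities turns each derivation in $\Lambda$ into an intuitionistic one. So $\Lambda$ is conservative over intuitionistic propositional logic, which is \textsc{pspace}-hard~\cite{Statman}.
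\end{proof}

\section{The exponential lower bound}\label{sec:hard}

We now show that the exponential time bound of Theorem~\ref{thm:five} is matched by \textsc{exptime}-hardness. The argument rests on the following observation.

\begin{lemma}\label{lem:master}
For every formula $\gamma$ and every $k\geq1$, the formula $\ps\top\wedge\nec\nec\gamma\to\nec^k\gamma$ belongs to $\lo{CK5}$.
\end{lemma}

\begin{proof}
By \eqref{eq:rules} we have $\ps\top,\nec\nec\gamma\vdash\ps\nec\gamma$, so it suffices to prove $\ps\nec\gamma\vdash\nec^k\gamma$. For $k=1$ this is $5_\nec$. If it holds for $k$, then $\nec\ps\nec\gamma\vdash\nec^{k+1}\gamma$ by \eqref{eq:rules}, and $\ps\nec\gamma\vdash\nec\ps\nec\gamma$ by $5_\ps$.
\end{proof}

Let $\alpha$ and $\beta$ be classical modal formulas built with $\wedge$, $\neg$, and $\nec$. Say that $\beta$ is a \emph{global consequence} of $\alpha$ if $\beta$ is true everywhere in every Kripke model in which $\alpha$ is true everywhere. Deciding global consequence is \textsc{exptime}-complete~\cite{Spaan}.

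\begin{theorem}[lower bound]\label{thm:hard}
Every logic between $\lo{CK5}$ and $\lo{WKD5}+\ax{DP}+(p\vee\neg p)$ is \textsc{exptime}-hard.
\end{theorem}

\begin{proof}
Given $\alpha$ and $\beta$, let $\Xi$ be the set of their subformulas and let $e$ be a fresh variable. Define a translation $\chi\mapsto\chi^*$ that fixes variables, commutes with $\wedge$ and $\neg$, and satisfies $(\nec\chi)^*=\nec(e\vee\chi^*)$. Put
\[\gamma=(e\vee\alpha^*)\wedge\bigwedge_{\chi\in\Xi}(\chi^*\vee\neg\chi^*),\qquad
\theta=\ps\top\wedge\gamma\wedge\nec\gamma\wedge\nec\nec\gamma\to e\vee\beta^*.\]
The formula $\theta$ is computable in polynomial time. We show that $\theta$ belongs to the smaller logic if $\beta$ is a global consequence of $\alpha$, and that otherwise it does not belong to the larger one.

\smallskip
Suppose first that $\theta\notin\lo{CK5}$. By Theorem~\ref{thm:five}, some world $w_0$ of a model on a $\lo{CK5}$ frame satisfies the antecedent of $\theta$ but neither $e$ nor $\beta^*$. By Lemma~\ref{lem:master} and soundness, $\gamma$ holds at every world reachable from $w_0$ in zero or more $\rho$-steps. Let $U$ be the set of reachable worlds that do not satisfy $e$. These worlds are infallible, and $w_0$ is among them. Make $U$ a classical Kripke model by restricting the valuation and letting the successors of $u$ be the elements of $\rho(u)\cap U$.

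By induction, each $\chi\in\Xi$ is classically true at $u\in U$ if and only if $u\models\chi^*$. For negation, $u\models\neg\chi^*$ if and only if $u\not\models\chi^*$, because $u$ is infallible and satisfies $\chi^*\vee\neg\chi^*$. For boxes, $u\models\nec(e\vee\chi^*)$ if and only if $\chi^*$ holds throughout $\rho(u)\cap U$. The other cases are immediate. Thus $\alpha$ is true everywhere in $U$ and $\beta$ is false at $w_0$.

\smallskip
Now suppose that $\alpha$ is true everywhere in a Kripke model $(U,Q,V_0)$ and $\beta$ is false at $u_0$. Take a new point $c$, and define an infallible frame on $W=(U\cup\{c\})\times\{0,1\}$ by
\begin{align*}
(x,i)\peq(y,j)&\iff x=y,\\
(x,i)\mathrel R(y,j)&\iff y=c,\text{ or }i=1\text{ and }(x=c\text{ or }x\mathrel Qy).
\end{align*}
Put $C=\{c\}\times\{0,1\}$. For every world $w$, the set $C$ is the least member of $\nu(w)$. Hence $R$ is serial and $(5_\ps)$ holds. Condition $(5_\nec)$ holds with $S=C$, since $\rho(u)=W$ for $u\in C$. Under any valuation, truth depends only on the first coordinate, and $\ps\psi$ holds exactly when $\psi$ holds on $C$. So the frame validates $\lo{WKD5}+\ax{DP}+(p\vee\neg p)$.

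Let $V(e)=C$, and let $V(p)=V_0(p)\times\{0,1\}$ for the other variables. By induction, for $x\in U$ and $\chi\in\Xi$, we have $(x,i)\models\chi^*$ if and only if $\chi$ is true at $x$. Thus $\gamma$ holds at every world, and $\theta$ fails at $(u_0,0)$.
\end{proof}

\begin{corollary}[complexity with $5$]
The logics $\lo{CK5}$, $\lo{CKD5}$, $\lo{WK5}$, and $\lo{WKD5}$ are \textsc{exptime}-complete.
\end{corollary}

\begin{remark}
In the presence of $\ax D$, the conjunct $\ps\top$ is a theorem and can be dropped from $\theta$. So already the $\ps$-free fragments of $\lo{CKD5}$ and $\lo{WKD5}$ are \textsc{exptime}-complete.
\end{remark}

Theorems~\ref{thm:five} and~\ref{thm:pspace} cover six logics of the cube. The other nine are decidable by the results of \cite{Dalmonte,BDFM,Pacheco,Simpson,GS} recalled in the introduction.

\begin{corollary}
All fifteen logics of the constructive modal cube are decidable.
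\end{corollary}

\section{Concluding remarks}\label{sec:end}

We have proved the finite frame property and found the complexity of the constructive and Wijesekera versions of $\lo{K5}$, $\lo{KD5}$, $\lo{K45}$, $\lo{KD45}$, $\lo{K4}$, and $\lo{KD4}$. The effect of the Euclidean axiom is the reverse of its classical effect. Added to $\lo K$, it lowers the complexity from \textsc{pspace} to co\textsc{np}; added to $\lo{CK}$, it raises it from \textsc{pspace} to \textsc{exptime}. By Theorem~\ref{thm:hard}, the hardness persists even if excluded middle is assumed.

We have not treated the logics obtained by adding just one of $\ax{DP}$ and $\ax{FS}$. Our lower bound covers $\lo{CK5}+\ax{DP}$, but our quasimodels do not in general validate $\ax{DP}$, so a matching upper bound would need a different construction. It would also be interesting to extend the results to several agents with common belief.

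Finally, the demands used here resemble rules of inference read backwards. We ask whether they can be turned into analytic sequent calculi, and whether such calculi yield Craig interpolation for the Euclidean constructive logics.

\end{document}
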